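\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{A Sample-Path Proof of Approximate Core Equilibria\\
for Dynamic Public Goods Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onyeze, Lin, Banerjee and Tardos allocate excludable public goods over time by
running a monetary cost-sharing mechanism on artificial credits. Their main theorem
gives an approximate Nash equilibrium in value-scaling strategies whose outcome lies
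in the $(\gamma,o(1))$-approximate core, where $\gamma$ is the mechanism's
dead-weight loss. We give a short proof in the general setting of many goods and
random costs. On every sample path, one number per agent bounds both what she can
obtain by deviating and what a coalition can offer its members. Brouwer's theorem and
Hoeffding's inequality then show that all agents nearly attain their numbers at once.
The additive errors are $O(\sqrt{\log T/T})$, uniformly over value distributions.
For incentive compatible mechanisms we prove the theorem as stated. For other
mechanisms we assume, as the original proof tacitly does, that an agent who is out of
credits receives no goods. We show that without this assumption that case of the
theorem is false.
\end{abstract}

\section{Introduction}

Picture several laboratories that jointly operate a survey ship. There is fuel for
only some of the possible voyages, the data from a voyage can be given to any subset
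of the laboratories, and no money changes hands. The operator wants a schedule that
no group could greatly improve upon with its own share of the fuel. Only the
laboratories know what each voyage is worth to them.

Onyeze, Lin, Banerjee and Tardos~\cite{OLBT25} approach this problem by giving every
agent a budget of credits and running a one-shot monetary mechanism $\M$ in each
round. Their main theorem (Theorem~3.5 for one good, Theorem~7.2 in general) says
that the resulting game has an approximate equilibrium in which each agent $i$
divides her values by a constant $\beta_i$, and whose outcome is in the approximate
core. The approximation factor is the dead-weight loss of $\M$. In this note we give
a proof consisting of four short lemmas.

\subsection{Overview of Results and Techniques}

\noindent\emph{One Benchmark for Coalitions and Deviations.}
Fix the realized values and imagine running the mechanism with budgets ignored. Let
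$R_i$ be the value agent $i$ collects in this run, plus her unspent credits priced at
$\beta_i$ each. No deviation gives her more than $R_i$, and every coalition leaves
some member $i$ with at most $(1+\gamma)R_i$. Both statements are deterministic and
hold for all multipliers. It remains only to choose multipliers for which the real
run gives each agent almost $R_i$.

\medskip
\noindent\emph{Multipliers from a Single Equation.}
Let $C_i(\beta)$ be agent $i$'s expected payment in a round and $\alpha_i$ her budget
per round. The usual pacing condition is a dichotomy: either $C_i(\beta)=\alpha_i$,
or $\beta_i=0$ and her bids are infinite. We solve
$\beta_i(\alpha_i-C_i(\beta))=1/T$ instead. This equation says that she stays within
budget and that her leftover credits are almost worthless. It has a positive solution
by Brouwer's theorem, so no boundary case arises.

\medskip
\noindent\emph{What the Proof No Longer Needs.}
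The proof in~\cite{OLBT25} defines an ex-ante core, gives a half-space criterion for
it, and transfers the result back to realized allocations using concentration for
every coalition. It finds the multipliers by applying Kakutani's theorem repeatedly,
and it has separate equilibrium proofs for truthful and non-truthful mechanisms. We
need no ex-ante core, one fixed point, one deviation argument, and concentration only
for the $n$ agents' payments. Our proof of Theorem~\ref{thm:main} also does not use
submodularity, consumer sovereignty, or three of the five monotonicity conditions
of~\cite{OLBT25}.

\medskip
\noindent\emph{A Correction for Non-Truthful Mechanisms.}
For mechanisms that are not incentive compatible, Appendix~D.2 of~\cite{OLBT25}
treats an agent who has run out of credits as receiving no value. This does not
follow from the stated assumptions, and the proportional mechanism violates it. We
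make it an explicit hypothesis, which the principal can enforce for any mechanism
because the goods are excludable. Proposition~\ref{prop:counter} shows that it cannot
be dropped. Neither the core guarantee nor the incentive compatible case needs it.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:main} give the model and the theorem.
Sections~\ref{sec:bench} and~\ref{sec:eq} contain the whole proof.
Section~\ref{sec:counter} gives the counterexample, and Appendix~\ref{app:fixed}
shows when the multipliers can be chosen independently of the horizon.

\paragraph{Related Work.}
The model, the reduction and the theorem are from~\cite{OLBT25}, which contains the
only earlier proof we know. We reuse, and reprove, three of its ideas: setting the
bids outside a coalition to zero, comparing a deviation with scaled truthful bidding
round by round, and bounding the depletion time by Hoeffding's inequality.

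Pricing a budget by a multiplier in order to bound a bidder's hindsight optimum is
standard in repeated auctions~\cite{BBW15,BG19}. Adding such bounds over a coalition
follows Foley's proof that Lindahl equilibria are in the core~\cite{Fol70}; see
\cite{FGM16} for the core as a fairness benchmark. Replacing complementary slackness
by a small positive product is the central-path device of interior-point methods.

Pacing equilibria for auctions are studied in~\cite{CKSS22}. Afiouni and
Kroer~\cite{AK26} prove existence for abstract mechanisms in which lowering the other
bids never lowers an agent's payment. Cost sharing lacks this property, since lower
bids can cancel a purchase.

\section{Preliminaries}\label{sec:prelim}

An allocation of $m$ goods to $n$ agents is a set $B\subseteq[n]\times[m]$. For
$x\in\R_+^{n\times m}$, we write $x_i$ for row $i$ and
$x_i(B)=\sum_{k:(i,k)\in B}x_{ik}$. Inequalities between vectors are entrywise.

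\subsection{The Allocation Problem}

There are $T$ rounds. Round $t$ brings values $V[t]\in[0,1]^{n\times m}$, of which
agent $i$ sees row $i$, and a cost function $c[t]$ from allocations to $[0,1]$. Cost
functions are monotone and submodular, and vanish exactly at $\emptyset$. The pairs
$(V[t],c[t])$ are i.i.d., and the law of the values given the cost function is
absolutely continuous. Values may be correlated across agents and goods.

Agent $i$ has a share $\alpha_i>0$, and $\alpha=\sum_i\alpha_i\le1$. A sequence of
allocations $\mathcal B=(B[t])_{t\le T}$ costs $\sum_t c[t](B[t])$, and is
\emph{feasible} if this is at most $\alpha T$. It gives agent $i$ the utility
\[
U_i(\mathcal B)=\frac1T\sum_{t=1}^T V_i[t](B[t])\in[0,m].
\]
The \emph{single-good setting} is the case $m=1$, $c(B)=\ind{B\ne\emptyset}$.

\subsection{Core Allocations}

\begin{definition}[Approximate Core]
A nonempty set $S\subseteq[n]$ \emph{$(\gamma,\delta)$-blocks} $\mathcal A$ if some
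$\mathcal B$ of cost at most $T\sum_{i\in S}\alpha_i$ has
$U_i(\mathcal B)>(1+\gamma)U_i(\mathcal A)+\delta$ for all $i\in S$. A feasible
$\mathcal A$ with no such set is in the \emph{$(\gamma,\delta)$-approximate core}.
\end{definition}

\subsection{One-Shot Monetary Mechanisms}

A mechanism $\M$ maps bids $x\in\R_+^{n\times m}$ and a cost function $c$ measurably
to an allocation $A(x)$ and payments $p_i(x)\in[0,\pmax]$.\footnote{As usual in cost
sharing, the mechanism does not pay the agents. This is implicit in~\cite{OLBT25},
where a zero bid is taken to have zero payment.} We suppress $c$ in the notation.
Agent $i$'s \emph{surplus} is $s_i(x)=x_i(A(x))-p_i(x)$. We call $\M$ \emph{regular}
if it satisfies the following conditions, all of which are assumed in~\cite{OLBT25}.
\begin{itemize}
\item \emph{Individual Rationality (IR):} $s_i(x)\ge0$.
\item \emph{Cost Covering (CC):} $\sum_i p_i(x)\ge c(A(x))$.
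\item \emph{Monotonicity (MT):} if $y\le x$, then $A(y)\subseteq A(x)$ and
$s_i(y)\le s_i(x)$ for all $i$.
\item \emph{Payment Stability (PS):} whenever $z_i\ge x_i$,
\begin{equation}\label{eq:ic}
x_i(A(z_i,x_{-i}))-p_i(z_i,x_{-i})\le s_i(x).
\end{equation}
\end{itemize}
The mechanism is \emph{incentive compatible (IC)} if~\eqref{eq:ic} holds for all
$z_i$.

\begin{definition}[Dead-Weight Loss]
The worst-case dead-weight loss of $\M$ is
\[
\gamma=\sup_{x,c}\ \max_{B\ne\emptyset}\
\frac{\bigl(\sum_i x_i(B)-c(B)\bigr)^+-\sum_i s_i(x)}{c(B)}.
\]
\end{definition}

Taking $x=0$ shows that $\gamma\ge0$. We assume $\gamma<\infty$, as otherwise the
core guarantee says nothing. Rearranging the definition, and using (IR) when
$B=\emptyset$, gives
\begin{equation}\label{eq:dwl}
\sum_{i\in[n]}x_i(B)\le\sum_{i\in[n]}s_i(x)+(1+\gamma)\,c(B)
\qquad\text{for all }x,c,B.
\end{equation}

\section{The Reduction and the Main Theorem}\label{sec:main}

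\subsection{The Artificial Currency Mechanism}

Agent $i$ starts with $\alpha_iT$ credits. She is \emph{depleted} once her balance is
below her largest possible payment $\sup p_i\le\pmax$. In each round the principal
collects bids, replaces those of depleted agents by $0$, runs $\M$, and charges the
payments in credits. Thus agent $i$ never pays more than $\alpha_iT$ in total, and by
(CC) the outcome is feasible.

We say that \emph{depleted agents are excluded} if they receive no goods. This is
automatic when $\M$ serves no zero bidder. For any other $\M$, the principal can
withhold those goods, which does not raise the cost.

An \emph{adaptive strategy} chooses each bid from the agent's current information and
the history. The \emph{value-scaling strategy} with multiplier $b>0$ bids $V_i[t]/b$
in round $t$. We identify a profile of value-scaling strategies with its vector
$\beta$ of multipliers. A profile is an \emph{$\varepsilon$-equilibrium} in a class
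of strategies if no agent can raise her expected utility by more than $\varepsilon$
by switching within the class.

\subsection{Main Result}

Let $T$ be large enough that $d<T$, where
\[
d=\left\lceil\frac{\pmax\bigl(\sqrt{T\log T}+1\bigr)}{\min_i\alpha_i}\right\rceil,
\qquad\text{and set}\qquad
\varepsilon=\frac{6md}{T}=O\!\left(\sqrt{\frac{\log T}{T}}\right).
\]

\begin{theorem}\label{thm:main}
Let $\M$ be regular with worst-case dead-weight loss $\gamma$. There is a
value-scaling profile $\beta\in(0,\infty)^n$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-2n/T^2$, its outcome is in the
$(\gamma,(1+\gamma)\varepsilon)$-approximate core.
\item If $\M$ is (IC), it is an $(\varepsilon+2nm/T^2)$-equilibrium among all
adaptive strategies.
\item If depleted agents are excluded, it is an $(\varepsilon+2nm/T^2)$-equilibrium
among value-scaling strategies.
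\end{enumerate}
\end{theorem}

Parts (a) and (b) give the second case of Theorems~3.5 and~7.2 of~\cite{OLBT25}.
Parts (a) and (c) give the first case, corrected as described above. Our multipliers
depend on $T$, which keeps all bids finite. Appendix~\ref{app:fixed} recovers one
profile for all horizons when $\beta_i=0$ is allowed, as it is in~\cite{OLBT25}.

The main examples are the Moulin mechanism~\cite{MS01} and the potential
mechanism~\cite{DO17}. It is checked in~\cite{OLBT25} that both are regular and (IC),
with $\gamma\le\mathcal H_n-1$, where $\mathcal H_n$ is the $n$-th harmonic number.

The proof has three steps.
\begin{enumerate}
\item We define a benchmark $R_i$ that bounds coalitions and deviations
(Lemmas~\ref{lem:coalition} and~\ref{lem:deviation}).
\item We find multipliers that leave almost no valuable credit unspent
(Lemma~\ref{lem:fixed}).
\item We show that these multipliers give every agent at least $R_i-\varepsilon$
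(Lemma~\ref{lem:tight}).
\end{enumerate}

\section{A Sample-Path Benchmark}\label{sec:bench}

This section uses no probability. Fix any $\beta\in(0,\infty)^n$ and any realization
of the values and costs. The \emph{budget-free run} feeds the bids
$x_i[t]=V_i[t]/\beta_i$ to $\M$ in every round, ignoring depletion. Agent $i$'s
average value, payment and surplus in this run are
\[
W_i=\frac1T\sum_t V_i[t](A(x[t])),\qquad
P_i=\frac1T\sum_t p_i(x[t]),\qquad
\bar s_i=\frac1T\sum_t s_i(x[t])=\frac{W_i}{\beta_i}-P_i .
\]
Her \emph{benchmark} is
\[
R_i=W_i+\beta_i(\alpha_i-P_i)^+ .
\]
Directly from the definition,
\begin{equation}\label{eq:R}
W_i\le R_i\qquad\text{and}\qquad \bar s_i+\alpha_i\le R_i/\beta_i .
\end{equation}

\begin{lemma}[Coalitions]\label{lem:coalition}
If $S\ne\emptyset$ and $\mathcal B$ costs at most $T\sum_{i\in S}\alpha_i$, then
$U_i(\mathcal B)\le(1+\gamma)R_i$ for some $i\in S$.
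\end{lemma}

\begin{proof}
Apply~\eqref{eq:dwl} to $B[t]$ and to the bids obtained from $x[t]$ by setting the
rows outside $S$ to zero. At these bids, agents outside $S$ have surplus at most $0$,
and by (MT) each $i\in S$ has surplus at most $s_i(x[t])$. Hence
\[
\sum_{i\in S}x_i[t](B[t])\le\sum_{i\in S}s_i(x[t])+(1+\gamma)\,c[t](B[t]).
\]
Averaging over $t$, and then using $\gamma\bar s_i\ge0$ and~\eqref{eq:R}, we get
\[
\sum_{i\in S}\frac{U_i(\mathcal B)}{\beta_i}
\le\sum_{i\in S}\bigl(\bar s_i+(1+\gamma)\alpha_i\bigr)
\le\sum_{i\in S}\frac{(1+\gamma)R_i}{\beta_i}.
\]
So some term on the left is at most the corresponding term on the right.
\end{proof}

\begin{lemma}[Deviations]\label{lem:deviation}
Let the agents other than $i$ follow $\beta$. Agent $i$'s utility is at most $R_i$ in
each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\M$ is (IC) and she submits any sequence of bids;
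\item depleted agents are excluded and she uses any multiplier $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y[t]$ be the bids that reach $\M$, and let $B[t]\subseteq A(y[t])$ be the
allocation carried out. Each other agent's bid $y_j[t]$ is $x_j[t]$ or $0$, so
$y_{-i}[t]\le x_{-i}[t]$. In case (ii) with $b\ge\beta_i$ we even have
$y[t]\le x[t]$, so by (MT) her utility is at most $W_i\le R_i$.

In the remaining cases we claim that, in every round,
\[
x_i[t](B[t])-p_i(y[t])\le s_i(x[t]).
\]
If she receives nothing, this follows from (IR). Otherwise, either $\M$ is (IC), or
she is not depleted and so $y_i[t]\ge x_i[t]$. Either way~\eqref{eq:ic} applies, and
bounds the left side by $s_i(x_i[t],y_{-i}[t])$. By (MT) this is at most
$s_i(x[t])$.

Now average the claim over $t$. She pays at most $\alpha_iT$ in total, so
$U_i(\mathcal B)/\beta_i\le\bar s_i+\alpha_i\le R_i/\beta_i$.
\end{proof}

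\section{Equilibrium Outcomes}\label{sec:eq}

Let $C_i(\beta)=\E[p_i(V_1/\beta_1,\dots,V_n/\beta_n)]$ be agent $i$'s expected
payment in one round of the budget-free run. By (IR) each payment is at most
$m/\beta_i$, so
\begin{equation}\label{eq:C}
0\le\beta_iC_i(\beta)\le m .
\end{equation}

\begin{lemma}[Pacing]\label{lem:fixed}
For every $\eta>0$ there is $\beta\in(0,\infty)^n$ with
$\beta_i(\alpha_i-C_i(\beta))=\eta$ for all $i$.
\end{lemma}

\begin{proof}
We first check that $C_i$ is continuous on $(0,\infty)^n$. Given $c$, the entrywise
logarithm of $V$ has a density, and dividing row $j$ of $V$ by $\beta_j$ translates
this density. Translation is continuous in $L^1$ and $p_i$ is bounded, so the
expected payment given $c$ is continuous in $\beta$. Bounded convergence removes the
conditioning.

By~\eqref{eq:C}, the continuous map
\[
F_i(\beta)=\frac{\beta_iC_i(\beta)+\eta}{\alpha_i}
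\]
sends the box $\prod_i[\eta/\alpha_i,(m+\eta)/\alpha_i]$ into itself. By Brouwer's
theorem it has a fixed point, and $F(\beta)=\beta$ is the required equation.
\end{proof}

\begin{lemma}[Attaining the Benchmark]\label{lem:tight}
Suppose that $C_i(\beta)\le\alpha_i$ and $\beta_i(\alpha_i-C_i(\beta))\le1/T$ for all
$i$. With probability at least $1-2n/T^2$, the outcome $\mathcal A$ of the profile
$\beta$ satisfies $U_i(\mathcal A)\ge R_i-\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
Write $C_i=C_i(\beta)$. Hoeffding's inequality says that a sum of at most $T$
independent variables in $[0,\pmax]$ is farther than $r$ from its mean with
probability at most $2\exp(-2r^2/(T\pmax^2))$. Since
$\alpha_id-\pmax\ge\pmax\sqrt{T\log T}$, with probability at least $1-2n/T^2$ we have
\[
\Bigl|\sum_{t\le T-d}p_i(x[t])-(T-d)C_i\Bigr|\le\alpha_id-\pmax
\qquad\text{for all }i.
\]
Assume this event. As $C_i\le\alpha_i$, the sum is at most $\alpha_iT-\pmax$. So
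nobody is depleted during the first $T-d$ rounds, and in those rounds the real run
agrees with the budget-free run. Therefore $W_i\le U_i(\mathcal A)+md/T$.

The sum is also at least $TC_i-2\alpha_id$, so $P_i\ge C_i-2\alpha_id/T$.
By~\eqref{eq:C} we have $\beta_i\alpha_i\le m+1/T\le2m$. Hence
\[
\beta_i(\alpha_i-P_i)^+\le\beta_i(\alpha_i-C_i)+\frac{2\beta_i\alpha_id}{T}
\le\frac{1+4md}{T}\le\frac{5md}{T}.
\]
Adding the two bounds gives $R_i\le U_i(\mathcal A)+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta$ from Lemma~\ref{lem:fixed} with $\eta=1/T$. It satisfies the hypotheses
of Lemma~\ref{lem:tight}. On the event of that lemma, Lemma~\ref{lem:coalition} shows
that any allocation a coalition can afford leaves some member $i$ with at most
$(1+\gamma)(U_i(\mathcal A)+\varepsilon)$. This proves (a). On the same event,
Lemma~\ref{lem:deviation} shows that a deviation gains at most $\varepsilon$. Off the
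event it gains at most $m$. Taking expectations proves (b) and (c).
\end{proof}

\section{Exclusion Is Necessary}\label{sec:counter}

This section plays no part in the proof above. In the single-good setting, the
\emph{proportional mechanism} serves everyone when $\sum_jx_j\ge1$, and then charges
$x_i/\sum_jx_j$ to agent $i$. It meets all the assumptions of~\cite{OLBT25} and has
$\gamma=0$. If depleted agents are excluded, Theorem~\ref{thm:main} gives it an
approximate equilibrium in the $(0,o(1))$-approximate core. Without exclusion, an
agent can spend her credits early on goods that only she wants, and then enjoy the
shared goods for free.

\begin{proposition}\label{prop:counter}
Use the proportional mechanism without exclusion, with $n=2$ and
$\alpha_1=\alpha_2=0.1$. For some absolutely continuous value distribution, no
sequence of value-scaling profiles, one for each $T$, is both an $o(1)$-equilibrium
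among value-scaling strategies and in the $(0,o(1))$-approximate core with
probability $1-o(1)$.
\end{proposition}

\begin{proof}
Fix a small $h>0$. With probability $h$, let $V$ be uniform on $[0,1]^2$. Otherwise
let it be uniform on one of
\[
Q_0=[1-h,1]^2,\qquad Q_1=[\tfrac12,\tfrac12+h]\times[0,h^2],\qquad
Q_2=[0,h^2]\times[\tfrac12,\tfrac12+h],
\]
chosen with probabilities $0.02$, $0.49$ and $0.49$.

Suppose such a sequence exists. Pass to a subsequence along which
$(1/\beta_1,1/\beta_2)$ tends to some $\lambda\in[0,\infty]^2$, and the expected
payments tend to limits $C_1,C_2$. By symmetry assume $C_1\ge C_2$. Call an agent
\emph{active} until she is depleted. By the law of large numbers, in the limit both
agents are active for a fraction $\theta=\min\{1,0.1/C_1\}>0$ of the horizon. Then
agent~2 is active alone for some fraction $\theta'$, which we take to be $0$ if she
buys nothing alone. The utilities converge in probability to $\E[V_i\,q(V)]$, where
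\[
q(v)=\theta\,\ind{\lambda\cdot v\ge1}+\theta'\,\ind{\lambda_2v_2\ge1}
\qquad\text{and}\qquad \E[q(V)]\le0.2 .
\]

\smallskip
\noindent\emph{Step 1: the core forces $\theta=1$ and $C_1=C_2=0.1$.}
No rule $q':[0,1]^2\to[0,1]$ with $\E[q'(V)]\le0.2$ gives both agents strictly more
than $q$. Otherwise the two could block by buying each good with probability $q'(V)$
and dropping $o(T)$ purchases. The utility pairs of such rules form a convex set. By
separation, $q$ maximizes $\E[(w\cdot V)q'(V)]$ among them for some nonzero $w\ge0$.
Since $w\cdot V$ is almost surely positive and has no atoms, $q$ is almost surely the
indicator of a set of probability $0.2$.

Suppose $\theta<1$. Then that set must be $\{\lambda_2v_2\ge1\}$, so
$1<\lambda_2<\infty$. Also $\lambda_1\ge C_1>0$. Hence
$\{\lambda_2v_2<1\le\lambda\cdot v\}$ has positive probability, and there
$q=\theta\in(0,1)$, a contradiction. So $\theta=1$, and $C_1,C_2\le0.1$. As
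$C_1+C_2=\Pr[\lambda\cdot V\ge1]=0.2$, both equal $0.1$.

\smallskip
\noindent\emph{Step 2: agent 1 gets $0.065+O(h)$.}
Let $i\in\{1,2\}$. Since $0.2<0.49(1-h)$, not all of $Q_i$ is bought, so
$\lambda_i<2$. Agent $i$ therefore spends at most $0.02+O(h)$ per round outside
$Q_i$. So part of $Q_i$ is bought, which forces $\lambda_i=2-O(h)$. It follows that
$Q_0$ is always bought, with its cost split evenly up to $O(h)$. The bought part of
$Q_i$ thus has probability $0.09+O(h)$, and agent~1's utility tends to
$0.02+0.09/2+O(h)$.

\smallskip
\noindent\emph{Step 3: a profitable deviation.}
Let agent~1 bid $3V_1$. While active, she buys all of $Q_1$. On $Q_2$ her bid is at
most $3h^2$, whereas agent~2's bids are spread over an interval of length about $2h$.
So while agent~2 is active, the bought part of $Q_2$ still has probability
$0.09+O(h)$, whether or not agent~1 is active.

Thus agent~1 spends at most $0.51+O(h)$ per round in expectation, and agent~2 at most
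$0.11+O(h)$. They stay active for fractions at least $10/51-O(h)$ and $10/11-O(h)$ of
the horizon. While agent~2 is active, $Q_0$ is bought and agent~1 is served, even if
she is depleted. Her limiting utility is therefore at least
\[
\frac{10}{51}\cdot0.49\cdot\frac12+\frac{10}{11}\cdot0.02-O(h)\ \ge\ 0.066-O(h).
\]
For small $h$ this exceeds $0.065+O(h)$ by a constant, contradicting equilibrium.
\end{proof}

\section{Conclusion}

The equilibrium and core guarantees both follow from the fact that each agent's
utility is close to her benchmark $R_i$. Since Lemmas~\ref{lem:coalition}
and~\ref{lem:deviation} hold on every sample path, independence and absolute
continuity are needed only to find multipliers that spend the budgets evenly. The
same two lemmas would give the theorem under any other model of values in which such
multipliers exist.

\appendix
\section{Multipliers That Do Not Depend on the Horizon}\label{app:fixed}

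Here we use two more of the assumptions of~\cite{OLBT25}. \emph{Consumer sovereignty
(CS)} says that each agent $i$ has a bid $\hat x_i$ such that every bid
$x_i\ge\hat x_i$ wins her all the goods. \emph{Non-bossiness} (their fifth
monotonicity condition) says that if raising her bid leaves her own goods unchanged,
then it leaves the whole allocation unchanged.

The vectors of Lemma~\ref{lem:fixed} stay bounded as $\eta\to0$. Let $\beta^*$ be a
limit point.

\begin{proposition}
The conclusions of Theorem~\ref{thm:main} hold for the one profile $\beta^*$ and all
large $T$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item The setting is single-good and $\alpha<1$. In this case $\beta^*$ is positive.
\item $\M$ is (IC), and $\beta_i=0$ means bidding $\hat x_i$.
\item $\beta_i=0$ means an infinite bid, the assumptions on $\M$ extend to such bids,
and the functions $C_i$ are continuous on $[0,\infty)^n$. This is the setting that
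the existence proof of~\cite{OLBT25} relies on.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the $C_i$ are continuous at $\beta^*$. Then $C_i(\beta^*)\le\alpha_i$
and $\beta_i^*(\alpha_i-C_i(\beta^*))=0$, so Lemma~\ref{lem:tight} applies for every
large $T$. An agent with $\beta_i^*=0$ wins all goods in the budget-free run, so no
allocation gives her more than $R_i=W_i$. This proves Lemma~\ref{lem:coalition} for
coalitions containing her, and Lemma~\ref{lem:deviation} for her deviations. The
other cases of those lemmas are unchanged. This settles (iii), and it remains to
check continuity in (i) and (ii).

In case (i), if some $\beta_i\to0$, then by (CS) the good is allocated with
probability tending to $1$. By (CC), $\sum_jC_j$ then eventually exceeds $\alpha$,
contradicting $C_j\le\alpha_j$. So $\beta^*$ is positive, and continuity was shown in
Lemma~\ref{lem:fixed}.

In case (ii), we claim that replacing a bid $x_j\ge\hat x_j$ by $\hat x_j$ changes
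neither the allocation nor any payment. The allocation is unchanged by (CS) and
non-bossiness, whatever the others bid. Agent $j$'s payment is then unchanged by
(IC). For $i\ne j$, (IC) makes $u\mapsto s_i(ux_i,x_{-i})$ convex, with subgradient
$x_i(A(ux_i,x_{-i}))$ and value $0$ at $u=0$. This gives the standard envelope
formula
\[
s_i(x)=\int_0^1x_i(A(ux_i,x_{-i}))\,du ,
\]
so agent $i$'s surplus, and hence her payment, is unchanged too.

Values are almost surely positive. So as $\beta\to\beta^*$, every agent $j$ with
$\beta_j^*=0$ bids at least $\hat x_j$ with probability tending to $1$. Replace these
bids by $\hat x_j$, and apply the translation argument of Lemma~\ref{lem:fixed} to
the remaining agents. This shows that $C_i(\beta)\to C_i(\beta^*)$.
\end{proof}

\end{document}
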